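\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Universal Stabilization of Linear Systems by Memoryless Feedback with Random Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
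\maketitle

\begin{abstract}
This paper concerns the stabilization of an unknown linear system by a controller that has no internal state and no clock. Ordinary static feedback can fail at this task even when there are only two candidate plants. We allow the feedback to apply random impulses whose rates and sizes depend smoothly on the present state alone. We show that one such feedback makes every stabilizable linear system of given dimensions globally asymptotically stable in probability. It also locally stabilizes smooth nonlinear systems with additive input and stabilizable linearization. For compact families of controllable systems, we obtain almost sure and moment exponential stability.
\end{abstract}

\section{Introduction}\label{sect-intro}

A basic question of adaptive control is how to stabilize the system $\dot x=Ax+Bu$ when the matrices $A$ and $B$ are unknown. A controller that works for all plants in a large class is called universal. \citet{Nussbaum} showed that the sign of the input gain of a scalar plant need not be known. \citet{Martensson} then proved that it suffices to know the order of some stabilizing regulator. In particular, when the state is measured, one controller steers every stabilizable plant of given dimensions to the origin. For compact families, \citet{FuBarmish} obtained exponential stability by switching among finitely many candidates. We refer to \citet{BIR} for a survey of control without identification.

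All these controllers have memory: they store a gain or the index of a candidate. Without memory, much less is known. \citet{HMQ} showed that a countable family of stabilizable systems can be made stable, though not asymptotically stable, by one continuous static feedback. For exponential stabilization of finite linear families, the same work uses a feedback that depends on time. There is a simple obstruction to doing better, since no continuous static feedback asymptotically stabilizes both $(A,B)$ and $(-A,-B)$. In discrete time, \citet{SHW} recently proved that every compact set of stabilizable plants admits a nonlinear dynamic stabilizer, and that some compact sets admit no static one.

On the other hand, noise can stabilize an unstable system; see \citet{Khasminskii,ACW,Mao} for Brownian noise and \citet{ApplS} for L\'evy noise. In dimension one this effect does not depend on the sign of the input gain. In higher dimensions, these results assume that the noise acts on the state in a prescribed way, for instance along the state itself. That cannot be arranged through an unknown matrix $B$, possibly of rank one. This leaves the following question: \emph{can randomness replace memory in universal stabilization?} We have not found it stated as a formal conjecture. To our knowledge, however, no time-invariant memoryless feedback was known to stabilize even an arbitrary compact family of controllable plants in the plane.

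We answer the question affirmatively for feedback with Poisson jumps. Theorem \ref{thm-univ} gives one such feedback that globally stabilizes, in probability, every stabilizable pair $(A,B)$. No larger class of pairs is possible. The gains and jump rates may be taken to grow arbitrarily slowly near zero and infinity. Corollary \ref{coro-nonlinear} extends the local conclusion to nonlinear plants. Both results rest on Theorem \ref{thm-compact}, which gives almost sure and moment exponential stability for compact families, with bounded gains and rates.

The idea of trying candidates until one succeeds comes from the switching controllers cited above. Here the position of the state selects the candidate. We build finitely many disjoint thin chains of compact sets leading to the origin, along which the state slides in the sense of \citet{Utkin}. Each plant controlled in at least two directions travels inward along one of these chains. Off the chains, random impulses search for it. The main difficulty is that another plant may use the same chain to travel outward. We prevent this by leaving gaps in the chain, which are bridged by impulses in the inward direction only. A single Lyapunov function expresses this property for all the plants at once.

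Section \ref{sect-form} describes the feedbacks and proves an accessibility lemma. Section \ref{sect-compact} treats compact families, and Section \ref{sect-univ} constructs the universal feedback and gives examples. Section \ref{sect-concl} contains further remarks. Two technical proofs are placed in Appendix \ref{sect-app}.

We write $\R^n_0=\R^n\setminus\{0\}$. The transpose of $x$ is $x'$, the Euclidean norm is $|x|$, and the operator norm of a matrix is $\|A\|$. The indicator of a set $F$ is $I_F$. A square matrix is Hurwitz if all its eigenvalues have negative real parts. The letter $C$ denotes a constant that may change from line to line.

\section{Formulation}\label{sect-form}

Fix $n,m\ge1$. A \emph{plant} is a pair $P=(A,B)\in\R^{n\times n}\times\R^{n\times m}$. Its controllable subspace is $\EE_P=\im[B,AB,\dots,A^{n-1}B]$. The states reachable from $x$ at time $t>0$ form the set $e^{tA}x+\EE_P$. The plant is \emph{stabilizable} if the map induced by $A$ on $\R^n/\EE_P$ is Hurwitz.

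Let $\St_1$ and $\St_2$ be the sets of stabilizable plants with $\dim\EE_P=1$ and $\dim\EE_P\ge2$, respectively. The set $\St_2$ is open and $\St_1$ is locally closed, so each is a countable union of compact sets. We call $\K$ \emph{admissible} if $\K=\K^1\cup\K^2$ with $\K^1\subset\St_1$ and $\K^2\subset\St_2$ compact. Every compact set of controllable plants is admissible.

\begin{defn}
A \emph{memoryless jump feedback} $\Phi$ consists of a smooth map $k:\R^n_0\to\R^m$ and a locally finite family of smooth rates $\lambda_\alpha:\R^n_0\to[0,\infty)$. To each rate is attached a law $\nu_\alpha$ on $\R^m$, which is either a nondegenerate centered Gaussian law or a point mass. The corresponding jumps are called \emph{kicks} and \emph{hops}, respectively. The total rate of kicks is positive at every point. The feedback is \emph{periodic} if the family is finite, $k(ex)=e\,k(x)$ and $\lambda_\alpha(ex)=\lambda_\alpha(x)$, where $e=\exp(1)$.
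\end{defn}

Let $N_\alpha$ be independent Poisson random measures on $\R_+\times\R^m\times\R_+$ with intensities $\d t\,\nu_\alpha(\d\xi)\,\d z$. The closed loop is
\begin{equation}\label{eq-loop}
\d X(t)=AX(t)\,\d t+B\Big[k(X(t))\,\d t+\sum_\alpha\int|X(t-)|\,\xi\,I_{\{z\le\lambda_\alpha(X(t-))\}}N_\alpha(\d t,\d\xi,\d z)\Big].
\end{equation}
This is a piecewise deterministic strong Markov process \citep{Davis}, with generator
\[
\mathcal LV(x)=\nabla V(x)\cdot(Ax+Bk(x))+\sum_\alpha\lambda_\alpha(x)\int\big[V(x+|x|B\xi)-V(x)\big]\nu_\alpha(\d\xi).
\]
It is defined up to $\tau_\infty=\lim_N\tau_N$, where $\tau_N$ is the exit time from $\{1/N<|x|<N\}$. We write $X\to0$ if $X(t)\to0$ as $t\uparrow\tau_\infty$ or $X$ jumps to $0$ at $\tau_\infty$. On this event we set $X(t)=0$ for $t\ge\tau_\infty$. If $\Phi$ is periodic, its rates are bounded and $eX$ is again a closed-loop process.

\begin{defn}
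The origin is \emph{globally asymptotically stable in probability} if $\P_x\{X\to0\}=1$ for every $x\ne0$, and $\lim_{x\to0}\P_x\{\sup_t|X(t)|>r\}=0$ for every $r>0$.
\end{defn}

\begin{rem}\label{rem-obstruction}
Stabilizability is necessary for this property, because the input does not affect the motion in $\R^n/\EE_P$. Also, a continuous feedback $u=k(x)$ without jumps cannot asymptotically stabilize both $(A,B)$ and $(-A,-B)$. Indeed, a nonzero solution of the first system that tends to $0$, run backward, gives solutions of the second that start arbitrarily near $0$ and leave a fixed ball.
\end{rem}

We first show that kicks can steer the state while avoiding obstacles. Let $F,G\subset\R^n_0$ be open. A \emph{route} from $x$ to $G$ in $F$ consists of finitely many jumps by vectors in $\im B$, possibly zero, alternating with arcs of the flow of $Ax+Bk(x)$. It begins with a jump from $x$ and ends with a jump into $G$. The arcs have positive duration and lie in $F$, endpoints included.

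\begin{lem}\label{lem-route}
Suppose every half-line in $\R^n$ meets $F$. Let $\U$ be a compact set of plants with $B\neq0$. Assume that for each $P\in\U$ and $x\neq0$, the set $e^{tA}x+\EE_P$ meets $G$ for some $t>0$.

Then for every compact $Q\subset\R^n_0$ there are $T,c_0>0$ with the following property. For $P\in\U$ and $x\in Q$, the process that receives a kick at $x$ at time $0$ follows a route to $G$ in $F$, made of kicks and of duration at most $T$, with probability at least $c_0$. The constants depend on $\Phi$ only through its restriction to $F$ and the law of the first kick. If $Q\subset F$, they may be chosen so that the process started at $x$ without a kick also enters $G$ by time $T$ with probability at least $c_0$.
\end{lem}

\begin{proof}
Fix $P$, and let $M$ be the set of points of $\R^n$ from which there is no route. A route persists under small changes of its starting point, so $M$ is closed. Moreover, $M+\im B=M$ and $M\cap G=\emptyset$. The flow from a point of $M\cap F$ stays in $M$ for a short time, since otherwise that point would have a route.

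We claim that $M$ is invariant for $\dot x=Ax+Bu$ with any smooth input. The argument is the normal-vector criterion of \citet{Bony}. Let $x(0)\in M$, let $\bar x$ be a point of $M$ nearest to $x(t)$, and put $w=x(t)-\bar x$. Then $w\perp\im B$, and every $y\in\bar x+\im B$ is a point of $M$ nearest to $y+w$. If also $y\in F$, the flow from $y$ stays in $M$ for a short time, and hence $w\cdot Ay\le0$. By the hypothesis on half-lines, $\bar x$ lies on a segment between two such points $y$. Thus $w\cdot A\bar x\le0$. The upper right derivative of $\dist(x(t),M)^2$ is therefore at most
\[
2w\cdot(Ax(t)+Bu(t))\le2w\cdot Aw\le2\|A\|\dist(x(t),M)^2.
\]
Gronwall's inequality proves the claim. Since $G$ is reachable from every $x\neq0$, every such $x$ has a route.

Now fix a route for $(x,P)$. All sufficiently close jump times and jump vectors give routes for all sufficiently close initial points and plants. The first finitely many jumps are kicks with these times and vectors with a probability that is bounded below, because the rates are continuous and the kicks have positive densities. Compactness of $Q\times\U$ gives $T$ and $c_0$. For the last assertion, precede the route by a short arc.
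\end{proof}

\section{Exponential Stabilization of Compact Families}\label{sect-compact}

In this section we prove the following theorem. Sections \ref{sect-gates} and \ref{sect-design} construct the feedback, and Section \ref{sect-exp} establishes the estimate.

\begin{thm}\label{thm-compact}
For every admissible set $\K$ there exist a periodic memoryless jump feedback and constants $C,\gamma>0$ and $p\in(0,1]$ such that
\begin{equation}\label{eq-exp}
\E_x\Big[\sup_{t\ge0}\big(e^{\gamma t}|X(t)|\big)^p\Big]\le C|x|^p\qquad\text{for all }P\in\K,\ x\neq0.
\end{equation}
In particular, each closed loop is exponentially stable in the $p$th moment, and satisfies $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le-\gamma$ a.s.
\end{thm}

\subsection{Sliding Hyperplanes}\label{sect-gates}

A \emph{gate} is a quadruple $(c,K,g,D)$. Here $c\in\R^n$ is a unit vector, $K\in\R^{m\times n}$, $g\in\R^m$, and $D$ is a compact subset of the unit sphere of $c^\perp$. For a plant $P$ with $c'Bg\ne0$, put
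\[
b=Bg,\qquad\hat A=A+BK,\qquad\Pi_P=I-\frac{bc'}{c'b},\qquad A^0_P=\Pi_P\hat A\big|_{c^\perp}.
\]
Thus $A^0_P$ governs the motion when an input along $g$ holds the state on $c^\perp$. We say that the gate \emph{serves} $P$ if the following hold.
\begin{itemize}
\item[(G1)] $|c'b-1|<1/10$.
\item[(G2)] $A^0_P$ has an algebraically simple eigenvalue $-\beta<0$ that exceeds the real parts of its other eigenvalues and is not an eigenvalue of $\hat A$.
\item[(G3)] A unit eigenvector $v_P$ for $-\beta$ lies in the interior of $D$ relative to the unit sphere of $c^\perp$.
\end{itemize}
These conditions are open in $P$. They imply that $v_P$ is a multiple of $(\hat A+\beta I)^{-1}b$, so $v_P\in\EE_P$.

\begin{lem}\label{lem-gates}
For each compact $\K^2\subset\St_2$ there are finitely many gates $(c_i,K_i,g_i,D_i)$, with pairwise disjoint sets $D_i$, such that each plant in $\K^2$ is served by one of them.
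\end{lem}

The proof is given in Appendix \ref{sect-app}.

\subsection{The Feedback and Its Lyapunov Function}\label{sect-design}

Fix $\K=\K^1\cup\K^2$ and gates as in Lemma \ref{lem-gates}. If $\K^2$ is empty, there are no gates. We choose the parameters in the order $\kappa,\varsigma,h,U,\eta,\Lambda,\e$.

For a standard normal variable $\zeta_1$, we have $\E|1+t\zeta_1|^{1/2}=1-t^2/8+o(t^2)$ as $t\to0$. On $\K^1$, the norm $\|B\|$ is bounded away from $0$ and $\infty$. Hence there are $\kappa>0$, $\varsigma\in(0,1/4)$ and $h>0$, with $1/(2h)$ an integer, such that
\begin{equation}\label{eq-kappa}
\E\big|1+\kappa\|B\|\zeta_1\big|^{1/2}\le1-2\varsigma\ \text{ on }\K^1,\qquad e^{3h/2}(1-2\varsigma)\le1-\varsigma.
\end{equation}
Choose $U\ge10(1+\|A+BK_i\|)$ for all $i$ and all $P\in\K$.

Put $\rho(x)=h^{-1}\log|x|$ and $s_i(x)=c_i'x/|x|$. Let $\theta_i(x)$ be the normalized orthogonal projection of $x$ on $c_i^\perp$. For small $\eta>0$ and $l\in\Z$, set $\eta_l=(-1)^l\eta$ and
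\[
S_{il}=\big\{x:\ \theta_i(x)\in D_i,\ |s_i(x)-\eta_l|\le\eta/2,\ l\le\rho(x)\le l+3/2\big\}.
\]
For fixed $i$, these sets lie alternately on the two sides of $c_i^\perp$, and consecutive ones overlap in radius. For small $\eta$, all the $S_{il}$ are compact and pairwise disjoint.

Choose smooth functions $\varphi_{il},\chi_{il},\chi^*_{il}$ with values in $[0,1]$, such that replacing $(l,x)$ by $(l+2,e^{2h}x)$ leaves their values unchanged, and such that:
\begin{itemize}
\item the supports of the $\varphi_{il}$ are pairwise disjoint and lie in $\{l-1/4<\rho<l+7/4\}$;
\item $\chi_{il}=1$ on $S_{il}$, and $\varphi_{il}=1$ near $Z_{il}:=\operatorname{supp}\chi_{il}$;
\item $\chi^*_{il}=1$ on $S_{il}\cap\{\rho\le l+1/8\}$, and $\operatorname{supp}\chi_{il}^*\subset Z_{il}\cap\{\rho<l+1/4\}$.
\end{itemize}
For $0<\e\le1\le\Lambda$, the feedback has three parts. The drift is
\begin{equation}\label{eq-k}
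k(x)=\sum_{i,l}\chi_{il}(x)\Big[K_ix-U|x|\,\frac{s_i(x)-\eta_l}{\eta}\,g_i\Big].
\end{equation}
Kicks $x\mapsto x+\kappa|x|B\zeta$, with $\zeta$ standard normal in $\R^m$, occur at rate
\[
\lambda(x)=\Lambda-(\Lambda-\e)\sum_{i,l}\chi_{il}(x)\in[\e,\Lambda].
\]
Hops $x\mapsto x-2\eta_l|x|Bg_i$ occur at rate $\e^{-1}\chi^*_{il}(x)$. After grouping the hops by $i$ and the parity of $l$, this is a periodic feedback.

Let $F=\R^n_0\setminus\bigcup Z_{il}$. On $F$ we have $k=0$ and $\lambda=\Lambda$, and there are no hops. The sets $Z_{il}$ are compact, disjoint and locally finite in $\R^n_0$, so their union contains no unbounded connected set. Hence every half-line meets $F$.

Our Lyapunov function is the norm, modified so as to be constant near each $Z_{il}$:
\[
W(x)=|x|\exp\Big\{h\sum_{i,l}\varphi_{il}(x)\big(l+2-\rho(x)\big)\Big\}.
\]

\begin{lem}\label{lem-W}
For small $\eta$ there is a constant $C_0>0$, independent of $\Lambda$ and $\e$, such that for every $P\in\K$:
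\begin{itemize}
\item[(i)] $|x|\le W(x)\le e^{3h}|x|$;
\item[(ii)] $\nabla W(x)\cdot(Ax+Bk(x))\le C_0W(x)I_F(x)$;
\item[(iii)] no hop increases $W$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $0<l+2-\rho<3$ on the support of $\varphi_{il}$. Near $Z_{il}$, the function $W$ equals $e^{h(l+2)}$. On $F$ we have $k=0$, and $|\nabla W|\le CW/|x|$ by periodicity. This gives (ii).

For (iii), a hop from $x\in Z_{il}$ starts where $\rho<l+1/4$ and has length $O(\eta|x|)$. For small $\eta$, it lands at a point $y\neq0$ with $\rho(y)<l+1/2$. If $\varphi_{i'l'}(y)\neq0$, then $l'-1/4<\rho(y)$, so $l'\le l$. Thus $h^{-1}\log W(y)$ is a convex combination of numbers not exceeding $l+2=h^{-1}\log W(x)$.
\end{proof}

Thus, for every plant in $\K$, the function $W$ can increase only at kicks or while the state is in $F$. The next lemma shows that a plant served by a gate can travel far inward without either event. It too is proved in Appendix \ref{sect-app}.

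\begin{lem}\label{lem-ride}
Suppose gate $i$ serves $P_0\in\K^2$. There are a compact neighborhood $\U$ of $P_0$ in $\K^2$ and constants $\mu,\eta_0>0$ as follows. For each $\eta\le\eta_0$ there is an open set $G=e^{2h}G\subset\bigcup_lS_{il}$, independent of $\Lambda$ and $\e$, such that:
\begin{itemize}
\item[(a)] $G$ meets $\EE_P$ for every $P\in\U$.
\item[(b)] For $T_1>0$, let $\Omega_{T_1}$ be the event that no kick occurs in $[0,T_1]$, that $X$ stays in $\bigcup_lS_{il}$ during this time, and that $|X(T_1)|\le2e^{-\mu T_1}|X(0)|$. Then $\P_x(\Omega_{T_1})\to1$ as $\e\to0$, uniformly in $x\in G$ and $P\in\U$.
\end{itemize}
\end{lem}

Cover $\K^2$ by finitely many such sets $\U$. Fix $\eta$ small enough for all of them and for Lemma \ref{lem-W}, and then fix the cutoff functions. Put $\Lambda=1+C_0/\varsigma$, so that $\Lambda\ge4C_0$. Only $\e$ remains to be chosen.

\subsection{Almost Sure and Moment Exponential Stability}\label{sect-exp}

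\begin{proof}[Proof of Theorem \ref{thm-compact}]
The rates are bounded, $|k(x)|\le C|x|$, hops do not land at $0$, and kicks do so with probability zero. Hence $\tau_\infty=\infty$ a.s. We treat $\K^1$ and each set $\U$ separately, and at the end take the smallest $\e$, $p$ and $\gamma$.

\medskip\noindent{\bf Case 1: $P\in\K^1$.}
Here any $\e\in(0,1]$ works. We apply to a small power of $W$ the supermartingale argument of \citet{Khasminskii}, in the form used for jump processes by \citet{CWZZ}.

Write $\EE_P=\R b$ with $|b|=1$, and $x=zb+y$ with $y\perp b$. The component $Y(t)$ of $X(t)$ orthogonal to $b$ is unaffected by the input. It is therefore deterministic, and by compactness $|Y(t)|\le Ce^{-\mu_1t}|x|$ for some $\mu_1>0$, uniformly on $\K^1$.

We have $B\zeta=\|B\|\zeta_1b$ with $\zeta_1$ standard normal. So the position $x^+$ after a kick satisfies
\[
|x^+|\le\big|z+\kappa|z|\,\|B\|\zeta_1\big|+\big(1+\kappa\|B\|\,|\zeta_1|\big)|y|.
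\]
Subadditivity of the square root, \eqref{eq-kappa} and Lemma \ref{lem-W}(i) give
\[
\E W(x^+)^{1/2}\le(1-\varsigma)W(x)^{1/2}+C|y|^{1/2}.
\]
Since $\lambda=\Lambda\ge C_0/\varsigma$ on $F$, Lemma \ref{lem-W} yields
\[
\mathcal LW^{1/2}\le\big(\tfrac12C_0I_F-\varsigma\lambda\big)W^{1/2}+C\Lambda|y|^{1/2}\le-\tfrac12\varsigma\e W^{1/2}+C\Lambda|y|^{1/2}.
\]
Take $\gamma=\min\{\varsigma\e,\mu_1/2\}$. Then
\[
e^{\gamma t/2}W(X(t))^{1/2}+C\Lambda\int_t^\infty e^{\gamma r/2}|Y(r)|^{1/2}\,\d r
\]
is a nonnegative supermartingale with initial value at most $C|x|^{1/2}$. The maximal inequality gives $\P_x\{\sup_te^{\gamma t}|X(t)|\ge R|x|\}\le CR^{-1/2}$. This implies \eqref{eq-exp} for $p<1/2$.

\medskip\noindent{\bf Case 2: $P\in\U$.}
Let $G$ and $\mu$ be as in Lemma \ref{lem-ride}, and let $x^*\in G\cap\EE_P$. For any $x$, the point $e^Ax+e^{2hj}x^*$ belongs to $G$ for large $j$. So Lemma \ref{lem-route} applies with $Q=\{1\le|x|\le e\}$. By periodicity, its constants $T,c_0$ are valid for every $x\ne0$. They do not depend on $\e$, because the feedback on $F$ does not.

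Starting from $x$, define a \emph{cycle} with three phases.
\begin{enumerate}
\item The first phase ends with the first kick, at a time $\tau>0$.
\item The second ends when a kick lands in $G$, the kick at $\tau$ included, or at time $\tau+T$ if none has done so.
\item The third takes place only if a kick has landed in $G$. It lasts for time $T_1$, but is stopped earlier at a kick or on entrance into $F$.
\end{enumerate}
Let $\sigma$ be the duration of the cycle. Let $H$ be the event that the third phase takes place and that $\Omega_{T_1}$, shifted to its start, occurs. Put
\[
\Gamma=C_0\int_0^\sigma I_F(X(t))\,\d t+\sum_{\text{kicks in }(0,\sigma]}J(\zeta),\qquad J(\zeta)=3h+\log(1+\kappa\|B\|\,|\zeta|).
\]
By Lemmas \ref{lem-W} and \ref{lem-ride}, with $\Delta=\mu T_1-\log2-3h$,
\begin{equation}\label{eq-cycle}
\sup_{t\le\sigma}\log\frac{W(X(t))}{W(x)}\le\Gamma,\qquad\log\frac{W(X(\sigma))}{W(x)}\le\Gamma-\Delta I_H.
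\end{equation}

The time spent in $F$ during the first phase is dominated by an exponential variable of rate $\Lambda\ge4C_0$. The second phase lasts at most $T$ and has kicks at rate at most $\Lambda$. The third spends no time in $F$ and contains at most one kick. With $\bar J=\sup_{P\in\U}\E e^{J(\zeta)}$, successive conditioning gives
\[
\E_xe^\Gamma\le C_1:=\tfrac43\bar J^{\,2}\exp\{C_0T+\Lambda T(\bar J-1)\}.
\]
The essential point is that $C_1$ and $c_0$ depend on neither $T_1$ nor $\e$. Choose $T_1$ so that $c_0\Delta/2\ge\log C_1+2$. Then choose $\e$ so small that the probability in Lemma \ref{lem-ride}(b) is at least $1/2$. We obtain $\P_x(H)\ge c_0/2$, and hence $\E_x[\Gamma-\Delta I_H]\le-2$.

Next, $\sigma\le\tau+T+T_1$, and $\tau$ is dominated by an exponential variable of rate $\e$. For small $\gamma>0$, the variable $\Xi=\Gamma+\gamma\sigma-\Delta I_H$ therefore satisfies
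\[
\E_x\Xi\le-1,\qquad\Xi\ge-\Delta,\qquad\E_xe^{(\Gamma+\gamma\sigma)/2}\le C_2,
\]
uniformly in $x$ and $P$. Taylor's formula gives $\E_xe^{p\Xi}\le1-p+Cp^2\le1-p/2$ for small $p>0$.

Repeat the cycles, and let $0=\sigma_0<\sigma_1<\cdots$ be their endpoints. Each cycle contains a kick, so $\sigma_j\to\infty$. By \eqref{eq-cycle} and the strong Markov property,
\[
\E_x\Big[\sup_{\sigma_j\le t\le\sigma_{j+1}}\big(e^{\gamma t}W(X(t))\big)^p\Big]\le C_2(1-p/2)^jW(x)^p.
\]
Summing over $j$ proves \eqref{eq-exp}.
\end{proof}

\section{Universal Stabilization}\label{sect-univ}

We now remove all a priori bounds on the plant by using different feedbacks at different scales.

\begin{thm}\label{thm-univ}
For all $n,m\ge1$ there is a memoryless jump feedback such that, for every stabilizable pair $(A,B)$, the origin of \eqref{eq-loop} is globally asymptotically stable in probability. Given any nondecreasing unbounded function $\omega:[0,\infty)\to[0,\infty)$, the feedback can be chosen so that
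\begin{equation}\label{eq-growth}
\frac{|k(x)|}{|x|}+\sum_\alpha\lambda_\alpha(x)\int(1+|\xi|)\,\nu_\alpha(\d\xi)\le C+\omega\big(\big|\log|x|\big|\big).
\end{equation}
\end{thm}

\begin{coro}\label{coro-nonlinear}
Replace $AX$ in \eqref{eq-loop} by $f(X)$, where $f$ is locally Lipschitz and $f(x)=Ax+O(|x|^{1+a})$ at the origin for some $a>0$. If $(A,B)$ is stabilizable, then the feedback constructed for Theorem \ref{thm-univ} satisfies
\[
\lim_{x\to0}\P_x\Big\{\sup_t|X(t)|\le r\text{ and }X\to0\Big\}=1\qquad\text{for every }r>0.
\]
\end{coro}

\subsection{Joining Two Feedbacks}

Fix a smooth function $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The \emph{join} of two feedbacks $\Phi^-$ and $\Phi^+$ is obtained by multiplying their drifts and rates by $1-\psi(\log|x|)$ and $\psi(\log|x|)$, respectively, and adding them. A \emph{$\delta$-perturbation} of $(A,B)$ is a system $\dot x=f(x)+Bu$ with $f$ locally Lipschitz and $|f(x)-Ax|\le\delta|x|$ for all $x$.

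\begin{lem}\label{lem-join}
Let $\Phi^\pm$ be given by Theorem \ref{thm-compact} for admissible sets that both contain the admissible set $\K$. There is $\delta>0$ such that, under their join, every $\delta$-perturbation of a plant in $\K$ satisfies $X\to0$ a.s. from every initial state. Moreover, $\P_x\{\sup_t|X(t)|\ge R\}\to0$ as $R\to\infty$, uniformly over these systems and over $0<|x|\le e$.
\end{lem}

\begin{proof}
For $\Phi^-$, $\Phi^+$ and their join, the rates are bounded, and $k(x)$ and $|x|\lambda_\alpha(x)$ are globally Lipschitz. Hence the jump coefficients in \eqref{eq-loop} are Lipschitz in $x$ with values in $L^1(\nu_\alpha(\d\xi)\,\d z)$. Drive a linear plant $X$ and a $\delta$-perturbation $\tilde X$, with $\delta\le1$, by the same Poisson measures from the same point $x$. Gronwall's inequality gives
\begin{equation}\label{eq-compare}
\E\sup_{t\le T}|\tilde X(t)|\le C_T|x|,\qquad\E\sup_{t\le T}|\tilde X(t)-X(t)|\le C_T\delta|x|.
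\end{equation}

First consider $\Phi^\pm$. By \eqref{eq-exp}, there is $T'$ with $\E|X(T')|^p\le|x|^p/4$. By \eqref{eq-compare}, we then have $\E|\tilde X(T')|^p\le|x|^p/2$ for small $\delta$. Iterating and using \eqref{eq-compare} between multiples of $T'$, we obtain
\begin{equation}\label{eq-robust}
\tilde X\to0\ \text{ a.s.},\qquad\P_x\Big\{\sup_t|\tilde X(t)|\ge R|x|\Big\}\le CR^{-p}.
\end{equation}

Now consider the join. It agrees with $\Phi^-$ on $\{|x|\le1\}$ and with $\Phi^+$ on $\{|x|\ge e\}$. By \eqref{eq-robust}, there is $r\in(0,1/2)$ such that, from $|x|\le2r$, the process $\tilde X$ stays in the open unit ball forever with probability at least $1/2$.

Apply Lemma \ref{lem-route} with $F=\R^n_0$, $G=\{0<|x|<r\}$ and $Q=\{r\le|x|\le e\}$. Its reachability hypothesis holds because the plants are stabilizable and $B\ne0$. By \eqref{eq-compare}, after decreasing $\delta$, the process $\tilde X$ enters $\{|x|\le2r\}$ by time $T$ with probability at least $c_0/2$. Consequently
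\begin{equation}\label{eq-stay}
\P_x\{|\tilde X(t)|<1\text{ for all }t\ge T\}\ge c_0/4\qquad\text{for }0<|x|\le e.
\end{equation}

Let $\sigma_0$ be the first time at which $|\tilde X|\le e$, and define
\[
\sigma_j^*=\inf\{t\ge\sigma_j+T:|\tilde X(t)|\ge1\},\qquad\sigma_{j+1}=\inf\{t\ge\sigma^*_j:|\tilde X(t)|\le e\}.
\]
By \eqref{eq-robust} for $\Phi^+$, the time $\sigma_0$ is finite, and $\sigma_{j+1}$ is finite whenever $\sigma_j^*$ is. By \eqref{eq-stay}, $\P\{\sigma_j<\infty\}\le(1-c_0/4)^j$. So $\tilde X$ eventually stays in the unit ball, where it tends to $0$ by \eqref{eq-robust} for $\Phi^-$.

Finally, given $\sigma_j<\infty$, the supremum of $|\tilde X|$ from $\sigma_j$ to $\sigma_{j+1}$ is bounded in probability, uniformly in $j$ and in the system. To see this, use \eqref{eq-compare} up to $\sigma_j+T$, then \eqref{eq-robust} for $\Phi^-$ up to $\sigma_j^*$, and then \eqref{eq-robust} for $\Phi^+$. Together with the geometric bound on $\P\{\sigma_j<\infty\}$, this proves the last assertion.
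\end{proof}

\subsection{The Universal Feedback}

\begin{proof}[Proof of Theorem \ref{thm-univ}]
If $B=0$, then $A$ is Hurwitz and there is nothing to prove. Choose admissible sets $\K_0\subset\K_1\subset\cdots$ with union $\St_1\cup\St_2$. For $j\in\Z$, let $\Phi_j$ be the feedback of Theorem \ref{thm-compact} for $\K_{|j|+1}$.

Apply Lemma \ref{lem-join} to $\Phi^-=\Phi_{j-1}$, $\Phi^+=\Phi_j$ and $\K_{|j|}$. It gives $\delta_j>0$ and $L_j\ge2$ such that, for this join and all $\delta_j$-perturbations of plants in $\K_{|j|}$,
\[
\P_x\Big\{\sup_t\log|X(t)|\ge L_j\Big\}\le2^{-|j|}\qquad\text{whenever }\log|x|\le1.
\]
Choose integers $a_j$, $j\in\Z$, such that
\begin{equation}\label{eq-aj}
a_{j+1}-a_j\ge L_j\ \text{ for all }j,\qquad e^{a_{j+1}/|j|}\le\delta_j\ \text{ for }j<0.
\end{equation}
The universal feedback equals $\Phi_j$ where $a_j+1\le\log|x|\le a_{j+1}$. Where $a_j\le\log|x|\le a_j+1$, it equals the join of $\Phi_{j-1}$ and $\Phi_j$ rescaled by $e^{a_j}$. By periodicity, it agrees with this rescaled join on the whole region $a_{j-1}+1\le\log|x|\le a_{j+1}$. The left side of \eqref{eq-growth} is bounded for each $\Phi_j$, so \eqref{eq-growth} holds if $|a_j|$ grows fast enough.

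Let $O_j=\{|x|\le e^{a_j+1}\}$. The construction gives the following property for $P\in\K_{|j|}$.
\begin{itemize}
\item[$(*_j)$] From any point of $O_j$, with probability at least $1-2^{-|j|}$, the process enters $O_{j-1}$ in finite time and satisfies $\log|X|<a_{j+1}$ until then.
\end{itemize}

Fix $P\in\K_J$ with $J\ge2$. If $j\le-J$ and $x\in O_j$, apply $(*_j),(*_{j-1}),\dots$ in turn. The strong Markov property gives
\begin{equation}\label{eq-local}
\P_x\Big\{\sup_t|X(t)|\le e^{a_{j+1}}\text{ and }X\to0\Big\}\ge1-2^{1-|j|}.
\end{equation}
This proves stability in probability.

If $j\ge J$ and $x\in O_j$, then $(*_j),\dots,(*_J)$ show that $X$ enters $O_{J-1}$ with probability at least $1/2$. Lemma \ref{lem-route}, with $F=\R^n_0$ and $G$ the punctured interior of $O_{-J}$, shows that from $O_{J-1}$ it enters $O_{-J}$ with probability bounded below. Together with \eqref{eq-local}, this shows that $u(x):=\P_x\{X\to0\}$, with $u(0)=1$, has a positive lower bound on $\R^n$. By L\'evy's zero--one law, $u(X(\tau_N\wedge N))\to I_{\{X\to0\}}$ a.s. as $N\to\infty$. Hence $X\to0$ a.s.
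\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-nonlinear}]
The case $B=0$ is the classical theorem on stability by linearization. Otherwise, by \eqref{eq-aj}, for all sufficiently negative $j$ we have
\[
|f(x)-Ax|\le|x|^{1+1/|j|}\le\delta_j|x|\qquad\text{for }|x|\le e^{a_{j+1}}.
\]
Composing $f(x)-Ax$ with the radial retraction onto this ball gives a $\delta_j$-perturbation that agrees with $f$ on the ball. Rescaling preserves the class of $\delta_j$-perturbations. So $(*_j)$ holds for all these $j$, and \eqref{eq-local} follows as before.
\end{proof}

\subsection{Examples}

\begin{example}
Let $m=n$, $A=aI$ and $B=bI$. Suppose we use only the kicks $x\mapsto x+\kappa|x|B\zeta$, at a constant rate $\Lambda$. For any unit vector $v$, the law of large numbers gives
\[
\lim_{t\to\infty}\frac1t\log|X(t)|=a+\Lambda\,\E\log|v+\kappa b\zeta|\quad\text{a.s.}
\]
If $n=1$ and $\kappa|b|>0$ is small, the expectation is negative, and a large $\Lambda$ stabilizes the plant. This is the mechanism of Case 1. If $n\ge2$, then $\log|x|$ is subharmonic, so the exponent is at least $a$. Isotropic kicks alone therefore do not suffice, even with full actuation.
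\end{example}

\begin{example}
Consider $\dot x_1=ax_2$, $\dot x_2=bu$, with $1\le|a|,|b|\le2$. By Remark \ref{rem-obstruction}, no continuous static feedback asymptotically stabilizes this family. Theorem \ref{thm-compact} stabilizes it exponentially. Note that a high gain that holds the state on the line $x_2=-x_1$ does so for both signs of $a$. On that line $\dot x_1=-ax_1$, so the same sliding motion carries one plant inward and another outward. The gaps between the sets $S_{il}$ release the second plant and retain the first.
\end{example}

\section{Conclusions and Further Remarks}\label{sect-concl}

We have shown that universal stabilization by state feedback needs neither an internal state nor a clock, provided that random impulses are allowed. One smooth feedback law stabilizes exactly the stabilizable linear plants, and it stabilizes compact families of controllable plants exponentially after suitable tuning.

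The result is qualitative. The constants come from compactness arguments, the moment $p$ may be very small, and no convergence rate is claimed for the universal feedback. The proof also uses jumps in two essential ways: to bridge the gaps in a chain, and to pass over the chains of other plants. It does not decide whether Theorem \ref{thm-univ} holds with Brownian noise in place of jumps. The corresponding question for randomized memoryless policies in discrete time is not addressed either.

\appendix
\section{Proofs of Two Technical Lemmas}\label{sect-app}

\begin{proof}[Proof of Lemma \ref{lem-gates}]
\emph{Step 1: one plant.} Let $P_0\in\St_2$, $\EE=\EE_{P_0}$ and $d=\dim\EE\ge2$. The lemma of \citet{Heymann} states that if a pair $(A,B)$ is controllable and $Bg\neq0$, then $(A+BK,Bg)$ is controllable for some $K$. Applying it on $\EE$, we find $K$ and $g$ such that $b=Bg$ is a cyclic vector for $\hat A|_\EE$.

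The coefficients of the vector polynomial $\operatorname{adj}(z-\hat A|_\EE)b$ then form a basis of $\EE$, and the leading one is $b$. We may therefore choose $c$ so that $q(z)=c'\operatorname{adj}(z-\hat A|_\EE)b$ is any prescribed monic polynomial of degree $d-1$. In particular $c'b=1$. The formula for the determinant of a rank-one update gives
\[
z\det(z-A^0_{P_0})=\det(z-\Pi_{P_0}\hat A)=z\det(z-\hat A)\,c'(z-\hat A)^{-1}b=z\,q(z)\,q_1(z),
\]
where $q_1$ is the characteristic polynomial of the Hurwitz map induced on $\R^n/\EE$.

Take $q$ with distinct negative roots. Choose the largest one so that it exceeds the real parts of the roots of $q_1$ and is not an eigenvalue of $\hat A$. After normalizing $c$ and rescaling $g$, conditions (G1) and (G2) hold. Let $v_0$ be a corresponding unit eigenvector.

\emph{Step 2: an arc of eigenvectors.} Put $c_t=(c+tv_0)/\sqrt{1+t^2}$. There are $t_0>0$ and a compact neighborhood $\mathcal N$ of $P_0$ such that $(c_t,K,g)$ satisfies (G1) and (G2) for $P\in\mathcal N$ and $|t|\le2t_0$. We may assume that the unit eigenvector $v(P,t)\in c_t^\perp$ is continuous and that $v_0'v(P,t)>0$. For $t\neq t'$,
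\begin{equation}\label{eq-pencil}
c_t^\perp\cap c_{t'}^\perp\subset v_0^\perp.
\end{equation}
Hence $t\mapsto v(P,t)$ is injective. By compactness, the diameters of the arcs $\{v(P,t):|t|\le t_0\}$, $P\in\mathcal N$, are bounded below. Cover $\K^2$ by finitely many such neighborhoods $\mathcal N_1,\dots,\mathcal N_r$, and let $d_0>0$ be smaller than the diameters of all their arcs.

\emph{Step 3: disjointness.} Suppose that $\mathcal N_1,\dots,\mathcal N_{j-1}$ are served by finitely many gates whose sets $D$ are disjoint and have diameter less than $d_0$. Let $\mathcal D$ be the union of these sets. For $P\in\mathcal N_j$, the arc of $P$ is connected and has diameter greater than $d_0$, so it is not contained in $\mathcal D$.

Choose $t$ with $v(P,t)\notin\mathcal D$. Choose a closed ball $O$ about $v(P,t)$, of diameter less than $d_0$, that misses $\mathcal D$ and lies in $\{v_0'x>0\}$. For all $t'$ near $t$, the gate with data $(c_{t'},K,g)$ and set $O\cap c_{t'}^\perp\cap\{|x|=1\}$ serves a fixed neighborhood of $P$ in $\mathcal N_j$. Finitely many of these neighborhoods cover $\mathcal N_j$, and we can select distinct values $t'$ for them. By \eqref{eq-pencil}, the new sets are pairwise disjoint. Induction on $j$ completes the proof.
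\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-ride}]
We omit the index $i$, and write $A^0=A^0_{P_0}$ and $v=v_{P_0}$.

\emph{Step 1: an invariant cone.} Split $c^\perp=\R v\oplus H_0$ with $H_0$ invariant under $A^0$. By (G2), $A^0+\beta I$ is Hurwitz on $H_0$. So $H_0$ has a Euclidean norm $|\cdot|_*$ that decreases at an exponential rate along the flow of $A^0+\beta I$. Set
\[
\mathcal C_a=\{rv+w:\ r>0,\ w\in H_0,\ |w|_*\le ar\}.
\]
Fix $a$ so small that the unit vectors of $\mathcal C_a$ are interior to $D$, and that $y'A^0y/|y|^2\in[-3\beta/2,-\beta/2]$ on $\mathcal C_a$. The field $A^0y$ points strictly inward on the lateral boundary of $\mathcal C_a$, which is empty if $n=2$. Put $\mu=\beta/4$. There is then $\vartheta>0$ such that any absolutely continuous path in $c^\perp$ that starts in $\mathcal C_a$ and satisfies $|\dot y-A^0y|\le\vartheta|y|$ stays in $\mathcal C_a$ and obeys
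\begin{equation}\label{eq-speed}
-8\mu\le\frac{\d}{\d t}\log|y|\le-\mu.
\end{equation}

For $P$ near $P_0$, put $Y=\Pi_PX$. When $|s(X)|\le2\eta$, we have $|X-Y|\le C\eta|X|$. Since $\Pi_Pb=0$, hops do not change $Y$, and \eqref{eq-k} gives $\dot Y=\Pi_P\hat AX$ on $S_l$. Choose $\U$ and then $\eta_0$ so small that, for $P\in\U$ and $\eta\le\eta_0$:
\begin{itemize}
\item the gate serves $P$, and $v_P\in\mathcal C_{a/4}$;
\item $|\dot Y-A^0Y|\le\vartheta|Y|$ on $S_l$;
\item if $|s(X)|\le2\eta$, then $|\rho(X)-\rho(Y)|\le0.01$, and $\theta(X)$ is interior to $D$ whenever $Y\in\mathcal C_a$.
\end{itemize}
We decrease $\eta_0$ further below when needed.

\emph{Step 2: the entry set.} Let $G$ consist of the points $x$ such that $\Pi_{P_0}x$ is interior to $\mathcal C_{a/2}$ in $c^\perp$ and, for some $l$,
\[
|s(x)-\eta_l|<\eta/2,\qquad l+0.6<\rho(x)<l+1.3.
\]
This set is open and invariant under multiplication by $e^{2h}$. There is $t=O(\eta)$ with $s(v_P+tb)=\eta$. For small $\eta$, the positive multiple of $v_P+tb$ with $\rho=1$ belongs to $G\cap\EE_P$. This proves (a).

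Call a state \emph{good at level $l$} if
\[
|s(X)-\eta_l|\le\eta/2,\qquad Y\in\mathcal C_a,\qquad l+0.5\le\rho(Y)\le l+1.4.
\]
Such a state lies in $S_l$. For small $\eta$, every point of $G$ is good at some level, for every $P\in\U$.

\emph{Step 3: passage to the next level.} On $S_l$ we have
\[
\dot s=\Big(c-s\frac X{|X|}\Big)\cdot\Big(\frac{\hat AX}{|X|}-U\,\frac{s-\eta_l}{\eta}\,b\Big).
\]
The first factor has norm at most $1$. By (G1), its inner product with $b$ is at least $0.8$ for small $\eta$. By the choice of $U$,
\begin{equation}\label{eq-slide}
\frac{\d}{\d t}|s-\eta_l|\le\|\hat A\|-\frac U{10}\le-1\qquad\text{whenever }|s-\eta_l|\ge\eta/8.
\end{equation}

Start from a good state at level $l$. By \eqref{eq-speed} and \eqref{eq-slide}, until the next jump the state remains in $S_l$, with $Y\in\mathcal C_a$, as long as $\rho(Y)\ge l+1/32$. A hop is possible only when $\rho(Y)<l+0.26$. By \eqref{eq-speed}, this takes time at least $0.03h/\mu$, which exceeds $\eta$ for small $\eta$. So \eqref{eq-slide} gives $|s-\eta_l|\le\eta/8$ at the time of a hop.

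While $\rho(Y)\in[l+1/32,l+3/32]$, the hop rate is $1/\e$. Crossing this interval takes time at least $h/(128\mu)$. Hence, except with probability at most $\exp\{-h/(128\mu\e)\}$, a jump occurs before $\rho(Y)$ falls to $l+1/32$.

If that jump is a hop, the new position $X^+=X-2\eta_l|X|b$ satisfies $s(X^+)=s(X)-2\eta_lc'b+O(\eta^2)$. Since $\eta_{l-1}=-\eta_l$, condition (G1) gives
\[
|s(X^+)-\eta_{l-1}|\le\eta/8+\eta/5+O(\eta^2)\le\eta/2.
\]
Also $Y$ is unchanged, and $\rho(Y)-(l-1)\in[1.03,1.26]$. Thus $X^+$ is good at level $l-1$.

\emph{Step 4: conclusion.} In this motion, hops are at least $0.03h/\mu$ apart in time, and kicks occur at rate $\e$. The probability of a kick or a missed hop in $[0,T_1]$ is therefore at most
\[
\e T_1+(2+34\mu T_1/h)\exp\{-h/(128\mu\e)\},
\]
which tends to $0$ with $\e$. On the complementary event, $X$ stays in $\bigcup_lS_l$, and \eqref{eq-speed} gives $|X(T_1)|\le e^{h/50}e^{-\mu T_1}|X(0)|\le2e^{-\mu T_1}|X(0)|$. This proves (b).
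\end{proof}

\begin{thebibliography}{99}

\bibitem[Applebaum and Siakalli(2010)]{ApplS}
Applebaum, D. and Siakalli, M. (2010). Stochastic stabilization of dynamical systems using L\'evy noise. \emph{Stoch. Dyn.}, 10:509--527.

\bibitem[Arnold et~al.(1983)]{ACW}
Arnold, L., Crauel, H., and Wihstutz, V. (1983). Stabilization of linear systems by noise. \emph{SIAM J. Control Optim.}, 21:451--461.

\bibitem[Berger et~al.(2023)]{BIR}
Berger, T., Ilchmann, A., and Ryan, E.~P. (2023). Funnel control -- a survey. arXiv:2310.03449.

\bibitem[Bony(1969)]{Bony}
Bony, J.-M. (1969). Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19:277--304.

\bibitem[Chao et~al.(2017)]{CWZZ}
Chao, Z., Wang, K., Zhu, C., and Zhu, Y. (2017). Almost sure and moment exponential stability of regime-switching jump diffusions. \emph{SIAM J. Control Optim.}, 55:3458--3488.

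\bibitem[Davis(1993)]{Davis}
Davis, M.~H.~A. (1993). \emph{Markov Models and Optimization}. Chapman \& Hall, London.

\bibitem[Fu and Barmish(1986)]{FuBarmish}
Fu, M. and Barmish, B.~R. (1986). Adaptive stabilization of linear systems via switching control. \emph{IEEE Trans. Automat. Control}, 31:1097--1103.

\bibitem[Heymann(1968)]{Heymann}
Heymann, M. (1968). Comments on ``On pole assignment in multi-input controllable linear systems''. \emph{IEEE Trans. Automat. Control}, 13:748--749.

\bibitem[Ho-Mock-Qai(1996)]{HMQ}
Ho-Mock-Qai, B. (1996). \emph{Simultaneous and Robust Stabilization of Nonlinear Systems by Means of Continuous and Time-Varying Feedback}. PhD thesis, University of Maryland.

\bibitem[Khasminskii(2012)]{Khasminskii}
Khasminskii, R. (2012). \emph{Stochastic Stability of Differential Equations}. Springer, Heidelberg, second edition.

\bibitem[Mao(1994)]{Mao}
Mao, X. (1994). Stochastic stabilization and destabilization. \emph{Systems Control Lett.}, 23:279--290.

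\bibitem[M{\aa}rtensson(1985)]{Martensson}
M{\aa}rtensson, B. (1985). The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. \emph{Systems Control Lett.}, 6:87--91.

\bibitem[Nussbaum(1983)]{Nussbaum}
Nussbaum, R.~D. (1983). Some remarks on a conjecture in parameter adaptive control. \emph{Systems Control Lett.}, 3:243--246.

\bibitem[Shakouri et~al.(2026)]{SHW}
Shakouri, A., Heidema, M., and van Waarde, H.~J. (2026). Robust stabilization of discrete-time linear systems requires nonlinear dynamic feedback. arXiv:2608.19010.

\bibitem[Utkin(1992)]{Utkin}
Utkin, V.~I. (1992). \emph{Sliding Modes in Control and Optimization}. Springer, Berlin.

\end{thebibliography}
\end{document}
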